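\documentclass[conference,a4paper,10pt]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\bz}{{\mathbb Z}}
\newcommand{\T}{{\mathcal T}}

\begin{document}
\sloppy

\title{Steiner Systems with Prescribed Block Types: Bicolorings, Two-Intersection Sets and Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Colbourn, Dinitz and Rosa on $3$-bicolorable Steiner triple systems for all sufficiently large orders. For every block size and all sufficiently large orders, we also determine when some Steiner system has a set of type $(m,n)$, and we find the largest possible size of an arc. The proofs color the edges of a complete graph by block types and then decompose each color class separately.
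\end{abstract}

\section{Introduction}

Wilson \cite{Wilson} proved that a Steiner system $S(2,k,v)$ exists whenever $v$ is large and passes two divisibility tests. Many questions ask for more. The points are to be split into classes, and each block is to meet the classes in one of a few permitted ways. Counting still gives necessary conditions, but these now include quadratic equations in the class sizes.

Such questions come from two directions. In coloring theory, Colbourn, Dinitz and Rosa \cite{CDR} studied triple systems with three classes in which every block sees exactly two classes. They showed that each prime congruent to $5$ modulo $6$ must divide the order to an even power, and conjectured in 1999 that this is the only further restriction. In finite geometry, de Resmini \cite{deResmini} studied sets of points that meet every block in either $m$ or $n$ points. The case $k=4$, $(m,n)=(1,3)$ arises again in the coloring problems of Milici, Rosa and Voloshin \cite{MRV}; see also the survey \cite{ReidRosa}.

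The theory of Lamken and Wilson \cite{LamkenWilson} is well suited to classes whose sizes are in fixed rational proportions. The class sizes above need not be of this kind. They may differ by an amount of order $\sqrt v$, or have ratios tending to an irrational limit. More recently, Keevash \cite{KeevashII,KeevashCol} obtained decomposition theorems for quasirandom graphs with several vertex classes, and these place no such restriction on the sizes.

This suggests asking whether the counting conditions in the two problems are eventually sufficient. We show that they are. The same method extends a theorem of Sauer and Sch\"onheim \cite{SauerSchonheim} on arcs in triple systems to every block size, for large orders.

\section{Preliminary}

We write $[t]=\{1,\ldots,t\}$ and let $e_1,\ldots,e_t$ be the unit vectors of $\bz^t$. The symbol $\delta_{ij}$ is the Kronecker delta.

A {\em Steiner system} $S(2,k,v)$ is a set $V$ of $v$ points with a family of $k$-subsets, called {\em blocks}, such that each pair of points lies in exactly one block. Throughout, $k\ge3$ and
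\[
r=\frac{v-1}{k-1},\qquad b=\frac{vr}{k}.
\]
Each point lies in $r$ blocks and there are $b$ blocks in all. The order $v$ is {\em admissible} if $r$ and $b$ are integers. An $S(2,3,v)$ is denoted by STS$(v)$.

\subsection{Bicolorings}

A {\em $t$-bicoloring} of an STS$(v)$ is a partition of $V$ into nonempty classes $V_1,\ldots,V_t$ such that every block meets exactly two classes. Put $v_i=|V_i|$, and for $I\subseteq[t]$ put
\[
\Delta(I)=\sum_{i\in I}\binom{v_i}{2}-\frac12\sum_{i,j\in I,\ i<j}v_iv_j .
\]

\begin{lemma}[cf.\ \cite{CDR,MilazzoTuza}]\label{lem:bic}
The class sizes of a bicoloring satisfy the following.
\begin{enumerate}[{\rm (B1)}]
\item $\Delta([t])=0$.
\item Exactly one $v_i$ is odd.
\item $\Delta(I)\ge0$ for all $I\subseteq[t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each block has one pair inside a class and two pairs joining that class to another. So exactly $v_iv_j/2$ blocks meet both $V_i$ and $V_j$. As $v$ is odd, (B2) follows. Moreover, $\Delta(I)$ counts the blocks with two points in a class indexed by $I$ and the third point in a class not indexed by $I$. This gives (B1) and (B3).
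\end{proof}

For $t=3$, condition (B1) reads $\sum_{i<j}(v_i-v_j)^2=2v$. Equivalently,
\begin{equation}\label{eq:norm}
v=x^2+xy+y^2,\quad\text{where } x=v_1-v_2,\ y=v_2-v_3 .
\end{equation}
A positive integer has the form $x^2+xy+y^2$ exactly when every prime congruent to $2$ modulo $3$ divides it to an even power. This is the source of the condition in \cite{CDR}.

\subsection{Sets of Type $(m,n)$ and Arcs}

Let $0\le m<n\le k$. A set $S$ of points is of {\em type $(m,n)$} if every block meets it in $m$ or $n$ points. Single points and their complements are trivial examples, so we assume that $s=|S|$ satisfies $1<s<v-1$.

\begin{lemma}[cf.\ de Resmini \cite{deResmini}]\label{lem:type}
If an $S(2,k,v)$ has a set of type $(m,n)$ and size $s$, then
\begin{enumerate}[{\rm (S1)}]
\item $v$ is admissible;
\item $s(s-1)-(m+n-1)rs+mnb=0$;
\item $n-m$ divides each of $r-1$, $s-mr$ and $sr-mb$.
\end{enumerate}
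\end{lemma}

\begin{proof}
Let $i_B=|B\cap S|$. Summing over blocks gives $\sum i_B=sr$ and $\sum i_B(i_B-1)=s(s-1)$. Then (S2) is the identity $\sum(i_B-m)(i_B-n)=0$. Consider the blocks with $i_B=n$. Their total number, the number through a point outside $S$, and the number through a point of $S$ are respectively
\begin{equation}\label{eq:counts}
b_n=\frac{sr-mb}{n-m},\quad u=\frac{s-mr}{n-m},\quad u'=u+\frac{r-1}{n-m}.
\end{equation}
These are integers, which is (S3).
\end{proof}

An {\em arc} is a set meeting every block in at most two points. Looking at the blocks through one of its points shows that an arc has at most $r+1$ points. An arc of size $r+1$ is a {\em hyperoval}. It is of type $(0,2)$, so $r$ is then odd by (S3).

The closest earlier results that we know of are as follows.
\begin{enumerate}[(i)]
\item For bicolorings, there are
\begin{enumerate}[(a)]
\item constructions for small orders and a multiplication theorem when $t=3$ \cite{CDR};
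\item a sharp logarithmic bound on $t$ \cite{MilazzoTuza}.
\end{enumerate}
\item For sets of type $(m,n)$ and arcs, there are
\begin{enumerate}[(a)]
\item the largest size of an arc when $k=3$ \cite{SauerSchonheim};
\item the exact spectrum for hyperovals when $k=4$ \cite{GreigRosa,Ling};
\item asymptotic results for hyperovals with larger $k$, by methods that extend to type $(0,n)$ \cite{Ling}.
\end{enumerate}
\end{enumerate}

\subsection{Decompositions with Prescribed Types}

Fix a partition $V=V_1\cup\cdots\cup V_t$ with $|V_i|=v_i$ and $|V|=v$. Let $G$ be a graph on $V$. We borrow the language of \cite{LamkenWilson}. The {\em degree vector} $d(x,G)\in\bz^t$ lists the numbers of neighbors of $x$ in $V_1,\ldots,V_t$. The {\em edge vector} $\mu(G)$ has an entry $\mu_{ij}(G)=\mu_{ji}(G)$ for each $i\le j$, namely the number of edges with one end in $V_i$ and the other in $V_j$.

A {\em block type} is a vector $\tau\in\bz^t$ with nonnegative entries summing to $k$. A $k$-clique has type $\tau$ if it has $\tau_i$ vertices in $V_i$ for every $i$. In such a clique, a vertex of $V_i$ has degree vector $\tau-e_i$. The edge vector $\mu(\tau)$ of the clique is given by
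\[
\mu_{ii}(\tau)=\binom{\tau_i}{2},\qquad \mu_{ij}(\tau)=\tau_i\tau_j\quad(i\ne j).
\]
A {\em decomposition} of $G$ is a partition of its edge set into $k$-cliques. Thus a decomposition of $K_v$ is an $S(2,k,v)$.

Define the densities $p_{ii}(G)=\mu_{ii}(G)/\binom{v_i}{2}$ and, for $i\ne j$, $p_{ij}(G)=\mu_{ij}(G)/(v_iv_j)$. Call $G$ {\em $(c,h)$-typical} if, for every $j$ and all distinct vertices $x_1\in V_{i_1},\ldots,x_a\in V_{i_a}$ with $1\le a\le h$, the number of their common neighbors in $V_j$ is
\[
(1\pm c)\,v_j\prod_{l=1}^a p_{i_lj}(G).
\]

Our one deep ingredient is Keevash's generalized partite decomposition theorem. We state the case of graphs and cliques, and omit the explicit constants.

\begin{theorem}[{Keevash \cite[Theorem 7.8]{KeevashII}; see also \cite{KeevashCol}}]\label{thm:keevash}
For every $k\ge3$ and $\eta>0$ there exist $c>0$, $h$ and $N$ with the following property. Let $\tau$ be a block type with all entries positive. Let $G$ be a $(c,h)$-typical graph on $v\ge N$ vertices, with $v_i\ge\eta v$ for all $i$, such that
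\begin{enumerate}[{\rm (K1)}]
\item $\mu(G)$ is an integer multiple of $\mu(\tau)$;
\item $d(x,G)$ is an integer multiple of $\tau-e_i$ for all $i$ and all $x\in V_i$;
\item $p_{ij}(G)\ge\eta$ whenever $\mu_{ij}(\tau)>0$.
\end{enumerate}
Then $G$ has a decomposition into cliques of type $\tau$.
\end{theorem}

Our problems involve several types at once. Keevash's general framework allows this under a regularity hypothesis. We derive the following form from Theorem~\ref{thm:keevash}. It leaves only linear equations to be checked, and it fixes the number of blocks of each type.

\begin{theorem}\label{thm:main}
For every $k\ge3$, $t\ge1$ and $\varepsilon>0$ there exist $\gamma>0$ and $v_0$ with the following property. Let $v\ge v_0$ and $v_i\ge\varepsilon v$ for all $i\in[t]$. Let $G$ have minimum degree at least $(1-\gamma)v$, and let $\T$ be a set of block types such that
\begin{enumerate}[{\rm (D1)}]
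\item $\mu(G)=\sum_{\tau\in\T}b_\tau\mu(\tau)$ for some integers $b_\tau\ge\varepsilon v^2$;
\item for all $i$ and all $x\in V_i$, the vector $d(x,G)$ is an integral linear combination of the vectors $\tau-e_i$ with $\tau\in\T$ and $\tau_i>0$.
\end{enumerate}
Then $G$ has a decomposition consisting of exactly $b_\tau$ cliques of type $\tau$ for each $\tau\in\T$.
\end{theorem}

Each application of Theorem~\ref{thm:main} has two parts.
\begin{enumerate}[(A)]
\item Choose the classes, the graph $G$ and the set $\T$ so that a decomposition gives the desired system.
\item Find the numbers $b_\tau$, show that they are of order $v^2$, and express the degree vectors as in (D2).
\end{enumerate}
We carry these out in the next three sections. Theorem~\ref{thm:main} itself is proved in the appendices.

\section{Asymptotic Existence of Bicolorings}\label{sec:bic}

\subsection{When the Number of Colors Is Arbitrary}

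Fix $t\ge3$ and $0<\varepsilon<1$, and let $v$ be large. Suppose that $v_1,\ldots,v_t$ satisfy (B1) and (B2), and that
\begin{equation}\label{eq:slack}
v_i\ge\varepsilon v\ \ (i\in[t]),\qquad
\Delta(I)\ge\varepsilon v^2\ \ (\emptyset\ne I\subsetneq[t]).
\end{equation}

\noindent{\bf Choice of $G$ and $\T$}.
Let $k=3$, $G=K_v$ and $\T=\{2e_i+e_j:i\ne j\}$. A decomposition with types in $\T$ is precisely an STS$(v)$ bicolored by $V_1,\ldots,V_t$.

\vspace{2mm}
\noindent{\bf Verification of (D1)}.
Write $b_{ij}$ for the coefficient of the type $2e_i+e_j$. We need
\begin{equation}\label{eq:bij}
\sum_{j\ne i}b_{ij}=\binom{v_i}{2},\qquad b_{ij}+b_{ji}=\frac{v_iv_j}{2}.
\end{equation}
We use a theorem of Hakimi \cite{Hakimi}. A loopless multigraph on $[t]$ has an orientation with outdegrees $o_1,\ldots,o_t$ if and only if each $I\subseteq[t]$ spans at most $\sum_{i\in I}o_i$ edges, with equality for $I=[t]$.

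Let $\beta=\lceil\varepsilon^2v^2/(4t^2)\rceil$. Join $i$ and $j$ by $v_iv_j/2-2\beta$ edges. This number is an integer by (B2) and is positive by \eqref{eq:slack}. Put $o_i=\binom{v_i}{2}-(t-1)\beta$. Then $\sum_{i\in I}o_i$ exceeds the number of edges spanned by $I$ by
\[
\Delta(I)-|I|(t-|I|)\beta .
\]
This is zero for $I=[t]$ by (B1), and is nonnegative for all other $I$ by \eqref{eq:slack}. Hence the orientation exists. Let $b_{ij}$ be $\beta$ plus the number of edges directed from $i$ to $j$. Then \eqref{eq:bij} holds and $b_{ij}\ge\beta$.

\vspace{2mm}
\noindent{\bf Verification of (D2)}.
For a point $x\in V_i$, the available vectors are $e_i+e_j$ and $2e_j$, where $j\ne i$. By (B2), $v$ is odd, so $\sum_{j\ne i}v_j\equiv v_i-1\pmod 2$. We can therefore choose integers $y_j\equiv v_j\pmod2$ with $\sum_{j\ne i}y_j=v_i-1$. Then
\[
d(x,K_v)=\sum_{j\ne i}\Bigl(y_j(e_i+e_j)+\frac{v_j-y_j}{2}\cdot 2e_j\Bigr).
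\]

Theorem~\ref{thm:main}, with $\varepsilon^2/(4t^2)$ in place of $\varepsilon$, now gives the following.

\begin{proposition}\label{prop:bic}
Fix $t\ge3$ and $\varepsilon>0$. For all sufficiently large $v$, any integers $v_1,\ldots,v_t$ with sum $v$ that satisfy {\rm (B1)}, {\rm (B2)} and \eqref{eq:slack} are the class sizes of a bicoloring of some {\rm STS}$(v)$.
\end{proposition}

\subsection{When There Are Three Colors}

Let $v$ be odd and let $v_1,v_2,v_3$ be integers with sum $v$ that satisfy \eqref{eq:norm}. If all three were odd, then $x$, $y$ and $v$ would be even. So (B2) holds. Next, \eqref{eq:norm} forces $v_i=v/3+O(\sqrt v)$. Hence $\Delta(I)=v^2/18+o(v^2)$ when $|I|\in\{1,2\}$. For large $v$, condition \eqref{eq:slack} thus holds with $\varepsilon=1/20$, and Proposition~\ref{prop:bic} applies.

It remains to find the class sizes. Suppose that $v=x^2+xy+y^2$. Then $(x-y)^2\equiv v\pmod 3$. After replacing $(x,y)$ by $(-x,-y)$ if necessary, we have $x-y\equiv v\pmod3$. The integers
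\[
v_3=\frac{v-x-2y}{3},\qquad v_2=v_3+y,\qquad v_1=v_2+x
\]
have sum $v$ and satisfy \eqref{eq:norm}.

\begin{example}
For $v=7$ and $(x,y)=(2,1)$, the sizes are $(4,2,1)$. They are realized in the Fano plane by coloring each nonzero vector of $\bz_2^3$ with the position of its first nonzero entry. For $v=9$ and $(x,y)=(3,0)$, the sizes are $(5,2,2)$. They are not realized, since any five points of the STS$(9)$ contain a block. So some lower bound on $v$ is needed for the second assertion below.
\end{example}

We have proved the conjecture of \cite{CDR} for large orders, together with a description of all possible class sizes.

\begin{proposition}\label{prop:cdr}
There is an integer $v_0$ such that the following holds for all $v\ge v_0$. A $3$-bicolorable {\rm STS}$(v)$ exists if and only if $v$ is odd and every prime congruent to $5$ modulo $6$ divides $v$ to an even power. For such $v$, every triple of integers with sum $v$ satisfying \eqref{eq:norm} occurs as the triple of class sizes.
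\end{proposition}

\section{Asymptotic Existence of Sets of Type $(m,n)$}\label{sec:type}

Fix $k$ and $0\le m<n\le k$. Let $v$ be large, let $1<s<v-1$, and suppose that (S1)--(S3) hold. The left side of (S2) factors when $m=0$ or $n=k$, and we find
\begin{equation}\label{eq:ends}
s=1+(n-1)r\ \text{ if } m=0,\qquad s=mr\ \text{ if } n=k .
\end{equation}

\noindent{\bf Choice of $G$ and $\T$}.
Let $t=2$, $v_1=s$, $v_2=v-s$ and $G=K_v$. Let $\T$ consist of $(m,k-m)$ and $(n,k-n)$. In a decomposition with these types, $V_1$ is a set of type $(m,n)$.

\vspace{2mm}
\noindent{\bf Verification of (D1)}.
Define $b_n$, $u$ and $u'$ by \eqref{eq:counts}, and put $b_m=b-b_n$. All are integers by (S1) and (S3). With sums over $i\in\{m,n\}$, we have $\sum b_i=b$ and $\sum ib_i=sr$. Then (S2) gives $\sum i(i-1)b_i=s(s-1)$, and so
\[
\sum i(k-i)b_i=(k-1)sr-s(s-1)=s(v-s).
\]
These are the equations for $\mu_{11}$ and $\mu_{12}$. The equation for $\mu_{22}$ follows from $b\binom k2=\binom v2$.

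For the lower bounds, let $\xi=sr/b=ks/v$. Then
\[
\frac{b_n}{b}=\frac{\xi-m}{n-m},\qquad \frac{b_m}{b}=\frac{n-\xi}{n-m},
\]
and (S2) yields
\begin{align}
(\xi-m)(n-\xi)&=\frac{s(s-1)}{b}+\xi-\xi^2\notag\\
&=k\cdot\frac{v-k}{v-1}\cdot\frac sv\cdot\frac{v-s}{v}.\label{eq:var}
\end{align}
The right side is positive, so $m<\xi<n$.

If $m\ge1$, then $\xi>1$ and $s>v/k$. If $m=0$, then \eqref{eq:ends} and $s>1$ give $s>r\ge v/k$. Likewise, if $n\le k-1$, then $\xi<k-1$ and $v-s>v/k$. If $n=k$, then $v-s=1+(k-1-m)r$ by \eqref{eq:ends}, and $v-s>1$ again gives $v-s>v/k$.

Hence \eqref{eq:var} is at least $1/(2k)$ for $v\ge2k$. Both factors on its left side are less than $k$, so each is at least $1/(2k^2)$. Since $b\ge v^2/k^2$, we obtain $b_m,b_n\ge v^2/(2k^5)$.

\vspace{2mm}
\noindent{\bf Verification of (D2)}.
The degree vectors of points in $V_1$ and in $V_2$ are respectively
\begin{align*}
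(s-1,v-s)={}&(r-u')(m-1,k-m)\\
&+u'(n-1,k-n),\\
(s,v-s-1)={}&(r-u)(m,k-m-1)\\
&+u(n,k-n-1).
\end{align*}
If $m=0$, the first type is not available to points of $V_1$, but then $u'=r$ by \eqref{eq:ends}. If $n=k$, the second type is not available to points of $V_2$, but then $u=0$ by \eqref{eq:ends}. So (D2) holds in every case.

We apply Theorem~\ref{thm:main} with $\varepsilon=1/(2k^5)$ and combine it with Lemma~\ref{lem:type}.

\begin{proposition}\label{prop:type}
Fix $k\ge3$. There is an integer $v_0$ such that, for all $v\ge v_0$, all $0\le m<n\le k$ and all $1<s<v-1$, some $S(2,k,v)$ has a set of type $(m,n)$ and size $s$ if and only if {\rm (S1)}--{\rm (S3)} hold.
\end{proposition}

\begin{example}
Let $k=4$ and $(m,n)=(1,3)$. Then (S2) reads $(2s-v)^2=v$, so $v=w^2$ and $s=w(w\pm1)/2$. Conditions (S1) and (S3) require $r$ and $s$ to be odd integers, which means that $w\equiv\pm2\pmod{12}$. In that case $b=(w/2)^2r$ is an odd integer too, and all conditions hold. So for large $v$, an $S(2,4,v)$ with a set of type $(1,3)$ exists exactly when $v=w^2$ with $w\equiv\pm2\pmod{12}$.
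\end{example}

\begin{example}
Let $k=5$ and $(m,n)=(1,4)$. Then (S2) is the Pell equation $(v+2)^2-5(2s-v)^2=4$. For large solutions, $s/v$ is close to one of the irrational numbers $(5\pm\sqrt5)/10$.
\end{example}

\section{Asymptotically Exact Bounds for Arcs}\label{sec:arcs}

Fix $k$ and let $v$ be large and admissible. If $r$ is odd, then $(m,n)=(0,2)$ and $s=r+1$ satisfy (S1)--(S3), and Proposition~\ref{prop:type} gives a hyperoval (compare \cite{Ling}). If $r$ is even, then no arc has more than $r$ points. We construct one with exactly $r$ points.

\vspace{2mm}
\noindent{\bf Choice of $G$ and $\T$}.
Let $t=2$, $v_1=r$ and $v_2=(k-2)r+1$. As $r$ is even, there is a $(k-1)$-regular simple graph $\Gamma$ with vertex set $V_1$. It has $(k-1)r/2\le v_2$ edges, which we identify with distinct points of $V_2$. For $x\in V_1$, let $B_x$ consist of $x$ and the $k-1$ edges of $\Gamma$ at $x$. Two of these $r$ sets share at most one point, and each point of $V_2$ lies in none or two of them.

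Delete from $K_v$ all pairs inside the sets $B_x$, and call the result $G$. Its minimum degree is at least $v-2k+1$. Let $\T=\{(2,k-2),(0,k)\}$. A decomposition of $G$ with these types, together with the sets $B_x$, is an $S(2,k,v)$ in which $V_1$ is an arc.

\vspace{2mm}
\noindent{\bf Verification of (D1) and (D2)}.
Give the two types the integer coefficients
\[
b_2=\binom r2,\qquad b_0=b-r-b_2=\frac{(k-2)r(r-1)}{2k}.
\]
Both are of order $v^2$. We have $\mu_{11}(G)=b_2$ and $\mu_{12}(G)=2(k-2)b_2$, and $G$ has $(b_2+b_0)\binom k2$ edges. This proves (D1).

A point of $V_1$ has degree vector $(r-1)(1,k-2)$. A point of $V_2$ lying in $j\in\{0,2\}$ of the sets $B_x$ has degree vector
\[
\frac{r-j}{2}\,(2,k-3)+\frac{r-j}{2}\,(0,k-1).
\]
This proves (D2), and Theorem~\ref{thm:main} applies.

\begin{proposition}\label{prop:arcs}
Fix $k\ge3$. For all sufficiently large admissible $v$, the largest size of an arc in any $S(2,k,v)$ is $r+1$ if $r$ is odd and $r$ if $r$ is even.
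\end{proposition}

\section{Conclusion}

For $3$-bicolorings, sets of type $(m,n)$ and arcs, counting gives the complete answer once the order is large. In each case the problem reduces to two systems of linear equations, one for edges and one for degrees.

We have not computed the thresholds in Propositions \ref{prop:cdr}, \ref{prop:type} and \ref{prop:arcs}. In particular, our argument leaves the conjecture of \cite{CDR} undecided for finitely many orders. For $t\ge4$, it also does not treat bicolorings that violate \eqref{eq:slack}, such as those with a very small class. We expect the true threshold for sets of type $(m,n)$ to grow slowly with $k$.

\vspace{3mm}
\noindent{\bf Conjecture.} There is an absolute constant $C$ such that Proposition~\ref{prop:type} holds with $v_0=k^C$.

\vspace{3mm}
One cannot take $C<2$. Indeed, the parameters of a hyperoval in a projective plane of even order satisfy (S1)--(S3), and the Bruck--Ryser theorem \cite{BruckRyser} excludes infinitely many such planes.

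\appendices

\section{On the Number of Blocks Through a Point}\label{app:points}

In both appendices we work under the hypotheses of Theorem~\ref{thm:main}, with $\varepsilon\le1$. Let $c$, $h$ and $N$ be given by Theorem~\ref{thm:keevash} for $\eta=\varepsilon/2$. We may assume that $h\ge2$. Constants implied by $O(\cdot)$ depend only on $k$, $t$ and $\varepsilon$; note that these parameters leave only finitely many choices for $\T$. We take $\gamma$ small in terms of $k,t,\varepsilon$, and then $v$ large in terms of $\gamma$.

We first decide how many blocks of each type will pass through each point.

\begin{lemma}\label{lem:points}
There are integers $r_\tau(x)$, for $\tau\in\T$ and $x\in V$, such that for every $i\in[t]$:
\begin{enumerate}[{\rm (P1)}]
\item $\sum_{\tau\in\T}r_\tau(x)(\tau-e_i)=d(x,G)$ for $x\in V_i$;
\item $\sum_{x\in V_i}r_\tau(x)=\tau_ib_\tau$ for $\tau\in\T$;
\item $r_\tau(x)=\tau_ib_\tau/v_i+O(\gamma v)$ for $x\in V_i$, and $r_\tau(x)=0$ if $\tau_i=0$.
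\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$ and set $r_\tau(x)=0$ when $\tau_i=0$. Let $A$ be the integer matrix whose columns are the vectors $\tau-e_i$ with $\tau\in\T$ and $\tau_i>0$. Let $\rho$ be the vector with entries $\tau_ib_\tau/v_i$ for these $\tau$. By (D1),
\begin{equation}\label{eq:avg}
v_iA\rho=\sum_{x\in V_i}d(x,G).
\end{equation}
The $j$th entry of every $d(x,G)$ lies between $v_j-\gamma v$ and $v_j$. Hence $d(x,G)-A\rho=O(\gamma v)$ for $x\in V_i$.

By (D2), there is an integer vector $z(x)$ with $Az(x)=d(x,G)$. Since $A$ is injective on the orthogonal complement of $\ker A$, the vector $z(x)-\rho$ lies within $O(\gamma v)$ of $\ker A$. The integer vectors in $\ker A$ form a lattice $\Lambda$ that spans $\ker A$. After subtracting an element of $\Lambda$ from $z(x)$, we may therefore assume that $z(x)=\rho+O(\gamma v)$.

Now $w=v_i\rho-\sum_{x\in V_i}z(x)$ is an integer vector. It lies in $\Lambda$ by \eqref{eq:avg}, and $w=O(\gamma v^2)$. Express $w$ in a fixed basis of $\Lambda$, and split each coefficient into $v_i$ integers that differ by at most one. This writes $w=\sum_{x\in V_i}w(x)$ with $w(x)\in\Lambda$ and $w(x)=O(\gamma v)$. Take the numbers $r_\tau(x)$ to be the entries of $z(x)+w(x)$.
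\end{proof}

\section{On the Edge Coloring and the Proof of Theorem \ref{thm:main}}\label{app:color}

We color the edges of $G$ with the elements of $\T$, and write $G_\tau$ for the graph of color $\tau$. Let $\T_{ij}=\{\tau\in\T:\mu_{ij}(\tau)>0\}$. For $x\in V_i$, define the {\em target}
\[
f_{j,\tau}(x)=r_\tau(x)(\tau_j-\delta_{ij}).
\]
It is zero unless $\tau\in\T_{ij}$. We want each $x$ to have exactly $f_{j,\tau}(x)$ neighbors in $V_j$ in $G_\tau$, and we want each $G_\tau$ to be typical. We follow the standard plan of making a random choice and repairing it by local exchanges.

\vspace{2mm}
\noindent{\bf The random coloring}.
Independently, give each edge between $V_i$ and $V_j$ (possibly $i=j$) the color $\tau$ with probability
\[
q_{ij}(\tau)=b_\tau\mu_{ij}(\tau)/\mu_{ij}(G).
\]
These probabilities sum to one by (D1). They are at least $\varepsilon$ for $\tau\in\T_{ij}$ and are zero otherwise.

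Consider an index $j$, distinct vertices $x_l\in V_{i_l}$ and colors $\tau^l$, for $1\le l\le a\le h$. The vertices $x_l$ have at least $v_j-h\gamma v$ common neighbors $z\in V_j$ in $G$. The events ``$x_lz$ has color $\tau^l$ for all $l$'' are independent for different $z$. By Hoeffding's inequality, the number of them that occur differs from its mean by more than $\gamma v$ with probability at most $2e^{-2\gamma^2v}$. There are only $O(v^h)$ choices of the data. So we can fix a coloring in which, for every choice, the number of such $z$ is
\begin{equation}\label{eq:random}
v_j\prod_{l=1}^aq_{i_lj}(\tau^l)+O(\gamma v).
\end{equation}

Since $p_{ij}(G)=1-O(\gamma)$ and $b_\tau\le v^2$, we have
\[
v_jq_{ij}(\tau)=\frac{b_\tau\tau_i(\tau_j-\delta_{ij})}{v_i}+O(\gamma v).
\]
By (P3) and the case $a=1$ of \eqref{eq:random}, the number of edges of color $\tau$ from any vertex $x$ to $V_j$ is within $O(\gamma v)$ of its target.

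\vspace{2mm}
\noindent{\bf Correction of the edge vectors}.
Fix $i\le j$. Summing over $x\in V_i$ and using (P2) gives
\[
\mu_{ij}(G_\tau)=b_\tau\mu_{ij}(\tau)+O(\gamma v^2).
\]
By (D1), the total surplus over all colors equals the total deficit.

Suppose that $\tau$ has a surplus. Then there are more than $\varepsilon v^2$ edges of color $\tau$ between $V_i$ and $V_j$. By Vizing's theorem they split into $v$ matchings, some possibly empty. The $\ell$ largest of these contain at least $\ell\varepsilon v$ edges. So we can select as many edges as the surplus, with only $O(\gamma v)$ at any vertex.

Do this for every color with a surplus, and give the selected edges to the colors with a deficit. After all pairs $i\le j$ are treated,
\begin{equation}\label{eq:edges}
\mu(G_\tau)=b_\tau\mu(\tau)\quad\text{for all }\tau\in\T .
\end{equation}
Only $O(\gamma v)$ edges at each vertex have changed color. So all color degrees are still within $O(\gamma v)$ of their targets.

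\vspace{2mm}
\noindent{\bf Correction of the degree vectors}.
By \eqref{eq:edges} and (P2), for all $i$, $j$ and $\tau$,
\begin{equation}\label{eq:sum}
\sum_{x\in V_i}\bigl(d(x,G_\tau)_j-f_{j,\tau}(x)\bigr)=0 .
\end{equation}
For each pair $(i,j)$ fix a reference color $\sigma_{ij}\in\T_{ij}$.

Suppose that some $x\in V_i$ is below its target $f_{j,\tau}(x)$ for a color $\tau\ne\sigma_{ij}$. Then $\tau\in\T_{ij}$, and by \eqref{eq:sum} some $y\in V_i$ is above its target $f_{j,\tau}(y)$. Choose a {\em center} $z\in V_j$ such that
\begin{enumerate}[(i)]
\item $xz$ has color $\sigma_{ij}$ and $yz$ has color $\tau$;
\item neither edge has been recolored so far;
\item $z$ has been a center fewer than $\sqrt\gamma\,v$ times.
\end{enumerate}
Exchange the colors of $xz$ and $yz$. This preserves \eqref{eq:edges} and all color degrees of $z$. It moves both $x$ and $y$ one step closer to their targets in color $\tau$. Its only other effect on degrees is on those of $x$ and $y$ into $V_j$ in the reference color.

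We check that a center always exists. No error in a non-reference color ever grows. So each vertex plays the role of $x$ or $y$ at most $O(\gamma v)$ times, and there are $O(\gamma v^2)$ exchanges in all. Hence (iii) excludes $O(\sqrt\gamma\,v)$ vertices. Also, at any time at most $O(\sqrt\gamma\,v)$ edges at any one vertex have been recolored, so (ii) excludes $O(\sqrt\gamma\,v)$ vertices. By \eqref{eq:random}, at least $\varepsilon^3v-O(\gamma v)$ vertices satisfied (i) in the random coloring. For small $\gamma$, one of them is still available.

When the process stops, no vertex is below its target in a non-reference color. By \eqref{eq:sum}, none is above it either. By (P1), the targets in the reference colors are then met as well. Thus
\begin{equation}\label{eq:degrees}
d(x,G_\tau)=r_\tau(x)(\tau-e_i)\quad\text{for all }x\in V_i,\ \tau\in\T .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
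Fix $\tau\in\T$ and regard $G_\tau$ as a graph on the union of the classes $V_i$ with $\tau_i>0$. It has at least $\varepsilon v\ge N$ vertices, and each class contains at least an $\varepsilon$ fraction of them. Conditions (K1) and (K2) are \eqref{eq:edges} and \eqref{eq:degrees}. By \eqref{eq:edges},
\[
p_{ij}(G_\tau)=q_{ij}(\tau)\,p_{ij}(G)=(1-O(\gamma))\,q_{ij}(\tau),
\]
which gives (K3) with $\eta=\varepsilon/2$.

To check typicality, take $j$ and distinct vertices $x_l\in V_{i_l}$ for $1\le l\le a\le h$. If some $q_{i_lj}(\tau)$ is zero, then these vertices have no common neighbor in $V_j$, as required. Otherwise $v_j\prod_lq_{i_lj}(\tau)\ge\varepsilon^{h+1}v$. Only $O(\sqrt\gamma\,v)$ edges at each $x_l$ were recolored. So by \eqref{eq:random}, the number of common neighbors in $V_j$ is
\[
\bigl(1+O(\sqrt\gamma)\bigr)\,v_j\prod_{l=1}^ap_{i_lj}(G_\tau).
\]
For small $\gamma$, the graph $G_\tau$ is therefore $(c,h)$-typical.

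Theorem~\ref{thm:keevash} decomposes $G_\tau$ into cliques of type $\tau$, and by \eqref{eq:edges} there are $b_\tau$ of them. The union of these decompositions over $\tau\in\T$ is the required decomposition of $G$.
\end{proof}

\end{document}
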